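\documentclass{scrartcl}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage{microtype}
\usepackage{enumitem}
\usepackage{parskip}
\usepackage[hidelinks]{hyperref}
\usepackage[capitalize,noabbrev]{cleveref}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\dip}[2]{\langle\!\langle#1,#2\rangle\!\rangle}
\newcommand{\acc}{\mathrm{acc}}
\newcommand{\rej}{\mathrm{rej}}
\newcommand{\flag}{\mathrm{flag}}
\DeclareMathOperator{\Prox}{Prox}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator*{\argmin}{argmin}
\DeclareMathOperator*{\minimize}{minimize}
\DeclareMathOperator*{\maximize}{maximize}

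\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\crefname{assumption}{Assumption}{Assumptions}

\title{Convergence of first-order methods on convex problems is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
A first-order method with constant coefficients is described by finitely many numbers. Computer-assisted analysis tries to determine from these numbers whether the method converges on every problem in a class, by finding either a Lyapunov function or a cycle. We show that this question is undecidable. No algorithm separates the methods that converge linearly on all smooth strongly convex problems, with a quadratic Lyapunov function, from those that cycle on a finite-dimensional problem. Weak convergence of primal--dual splitting methods of Chambolle--Pock type is undecidable as well. Moreover, neither the number of iterates that a Lyapunov function must involve nor the period of the shortest cycle has a computable bound. We also construct methods that converge on every finite-dimensional problem but have no dimension-independent rate.
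\end{abstract}

\section{The convergence problem}

The Chambolle--Pock method \cite{CP} looks for a solution of
\begin{align}\label{eq:saddle}
  \minimize_{x\in\cH}\maximize_{y\in\cG}\; f(x)+\ip{Lx}{y}-g^*(y),
\end{align}
with $f,g$ convex and $L$ linear, through the iteration
\begin{equation}\label{eq:CP}
\begin{aligned}
  \bar x_{k+1}&=\Prox_{\tau f}(\bar x_k-\tau L^*\bar y_k),\\
  \bar y_{k+1}&=\Prox_{\sigma g^*}\bigl(\bar y_k+\sigma L(\bar x_{k+1}+\theta(\bar x_{k+1}-\bar x_k))\bigr).
\end{aligned}
\end{equation}
Banert, Upadhyaya and Giselsson \cite{BUG} proved weak convergence for $\theta>1/2$ and $\tau\sigma\norm{L}^2<4/(1+2\theta)$, and gave a counterexample for all larger step sizes. Upadhyaya \cite{U} later found a region of convergence with $\theta\le 1/2$.

Both results were found with a procedure that applies to general methods with constant coefficients. The interpolation inequalities of \cite{THG} describe exactly what convexity says about finitely many iterates. Worst-case bounds \cite{DT,THG}, quadratic Lyapunov functions \cite{LRP,TVL,UBTG,AutoLyap} and cycles \cite{GDT} can therefore be sought by semidefinite programming. Each search has a size: the number of consecutive iterates in the Lyapunov function, which we call its history, or the period of the cycle. When a search fails, the size can be increased, and this sometimes helps; see \cite{NIKD} for a recent example. The natural hope is that some refinement of the procedure settles every method. For the heavy-ball method, the parameters at which neither search succeeds are the subject of an open problem \cite{riddles}.

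The closest positive result is due to Kharitenko and Scherer \cite{KS}. They show that the multiplier test of O'Shea, Zames and Falb \cite{ZF} is exact when the nonlinearity may act in any dimension. This does not tell us when an unsuccessful search for a multiplier may be stopped. The closest negative results are the undecidability of stability for saturated linear systems \cite{BBKT} and of boundedness for products of matrices \cite{BT}. There the nonlinearity or the matrices are prescribed. In our problem the nonlinearity is the gradient of an arbitrary convex function, which is under no obligation to carry out a computation.

We prove that the convergence problem is nevertheless undecidable, even under the promise that the method has an explicit nonincreasing energy and a fixed size. To our knowledge, no undecidability result was known for this problem. The proof constructs methods that lose energy unless the inner products between their iterates, read along the time lag, record the run of a counter machine. Convexity supplies one sign condition for each lag, and a convex quadratic condition turns these into an exact computation. We use three known ideas: the simulation of machines by piecewise linear recursions \cite{SS}, the averaging of Gram matrices over time shifts \cite{KS,GTD}, and the wave variables of passive network theory \cite{Fettweis}.

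\section{Preliminaries}

The spaces $\cH$, $\cG$ and $\cK$ are real Hilbert spaces. A real matrix acts on a tuple of vectors by linear combinations, and a quadratic form acts with inner products in place of products. If $f$ is proper, convex and lower semicontinuous, its Moreau envelope $\hat f$ is convex and has the $1$-Lipschitz gradient $\Id-\Prox_f$. Every convex function with a $1$-Lipschitz gradient is such an envelope \cite[Proposition~12.30, Theorem~18.15]{BC}.

Fix a rational $\mu\in(0,1/4]$ and put $\kappa=\mu/(2-\mu)\in(0,1/7]$. Let $\cF(\cH)$ be the set of $\mu$-strongly convex functions $\varphi\colon\cH\to\R$ with a $1$-Lipschitz gradient. For $\varphi\in\cF(\cH)$ and $p\in\cH$, write
\[
  x(p)=p-\nabla\varphi(p),\qquad u(p)=(1+\kappa)(\nabla\varphi(p)-\mu p).
\]
Since $(1+\kappa)(1-\mu)=1-\kappa$, we have
\begin{align}\label{eq:uxp}
  u(p)+(1+\kappa)x(p)=(1-\kappa)p.
\end{align}
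In these variables, the interpolation theorem of \cite{THG} reads as follows.

\begin{lemma}\label{lem:interp}
\begin{enumerate}[label=\roman*)]
\item If $\varphi\in\cF(\cH)$ is minimized at $0$, there is a continuous $F\colon\cH\to\R$ such that, for all $p,p'\in\cH$,
\begin{align}\label{eq:interp}
  F(p')\ge F(p)+\ip{u(p)}{x(p')-x(p)}\quad\text{and}\quad 0\le F(p)\le\ip{u(p)}{x(p)}.
\end{align}
\item If a bounded family $(x_j,u_j,F_j)$ in $\cH\times\cH\times\R$ satisfies $F_j\ge F_i+\ip{u_i}{x_j-x_i}$ for all $i,j$, there is $\varphi\in\cF(\cH)$ with $x(p_j)=x_j$ at the points $p_j=(u_j+(1+\kappa)x_j)/(1-\kappa)$.
\end{enumerate}
\end{lemma}
\begin{proof}
\textit{i)} The function $\psi=\varphi-\varphi(0)-\frac\mu2\norm{\cdot}^2$ is convex with a $(1-\mu)$-Lipschitz gradient, so
\[
  \psi(p')\ge\psi(p)+\ip{\nabla\psi(p)}{p'-p}+\tfrac{1}{2(1-\mu)}\norm{\nabla\psi(p')-\nabla\psi(p)}^2.
\]
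With $F=(1+\kappa)\bigl((1-\mu)\psi-\frac12\norm{\nabla\psi}^2\bigr)$, this is the first inequality in \eqref{eq:interp}. The others follow by taking $p=0$ or $p'=0$.

\textit{ii)} The continuous convex function $\chi(x)=\sup_j(F_j+\ip{u_j}{x-x_j})/(1+\kappa)$ has the subgradient $u_j/(1+\kappa)$ at $x_j$. Hence $\nabla\hat\chi((1-\mu)p_j)=u_j/(1+\kappa)$. Take $\varphi(p)=\frac\mu2\norm{p}^2+\hat\chi((1-\mu)p)/(1-\mu)$.
\end{proof}

A \emph{counter machine} has finitely many nonnegative integer counters and finitely many instructions. An \emph{increment} adds one to a counter and jumps to a given instruction. A \emph{test} jumps to one instruction if a counter is zero, and otherwise subtracts one and jumps to another. There are two final instructions, \emph{accept} and \emph{reject}. The input $n\ge0$ is placed in the first counter, and the other counters start at zero.

Counter machines compute all partial recursive functions \cite{Minsky}, and there are disjoint recursively enumerable sets that no decidable set separates \cite{Rogers}. We can therefore fix a machine such that
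\begin{align}\label{eq:insep}
  \text{no decidable set contains all accepted inputs and no rejected input.}
\end{align}
We may assume that the machine empties its counters before it rejects.

\section{Main results}

A \emph{momentum method} with $m$ particles and memory $\nu$ is given by rational matrices $A,B,C$. For $\varphi\in\cF(\cH)$, it updates a state $\zeta_k=(x_k,\eta_k)\in\cH^m\times\cH^\nu$ by
\begin{equation}\label{eq:method}
\begin{aligned}
  p_k&=x_{k-1}+C\eta_{k-1},\\
  x_k^i&=p_k^i-\nabla\varphi(p_k^i),\qquad i=1,\dots,m,\\
  \eta_k&=A\eta_{k-1}+B(x_k-x_{k-1}).
\end{aligned}
\end{equation}
Nesterov's method with constant momentum is the case $m=\nu=1$, $A=0$, $B=1$. If $x_\star$ minimizes $\varphi$, then $\zeta_\star=(x_\star,\dots,x_\star,0)$ is a fixed point.

\begin{definition}
A momentum method is \emph{contracting} if there is $K\ge1$ such that
\begin{align}\label{eq:contract}
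  \norm{\zeta_K-\zeta_\star}\le\tfrac12\norm{\zeta_0-\zeta_\star}
\end{align}
for all $\cH$, $\varphi\in\cF(\cH)$ and $\zeta_0$. It is \emph{cycling} if, for some finite-dimensional $\cH$ and some $\varphi\in\cF(\cH)$, it has a periodic orbit on which $x_k^1$ is not constant.
\end{definition}

A contracting method has a quadratic Lyapunov function with history $K$: for $\varrho=4^{-1/K}$, the sum $\sum_{j<K}\varrho^{-j}\norm{\zeta_{k+j}-\zeta_\star}^2$ decreases by the factor $\varrho$ in each step. Our first result says that even these two extremes cannot be told apart.

\begin{theorem}[\textnormal{Undecidability}]\label{thm:main}
There is a computable sequence $(\cM_n)_{n\ge0}$ of momentum methods, all with the same $m$ and $\nu$, such that
\begin{enumerate}[label=\roman*)]
\item $\cM_n$ is contracting if the machine accepts $n$, and
\item $\cM_n$ is cycling if the machine rejects $n$.
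\end{enumerate}
Consequently, every property that holds for all contracting methods and for no cycling method is undecidable.
\end{theorem}

This covers weak, strong and linear convergence of the iterates, and convergence of the function values to the minimum. Each may be required in all Hilbert spaces or only in all finite-dimensional ones.

Our second result concerns \eqref{eq:saddle}, under the assumptions of \cite{BUG} with $L$ normalized.

\begin{assumption}\label{ass:prob}
The functions $f$ and $g$ are proper, convex and lower semicontinuous, $L\colon\cH\to\cG$ is linear with $0<\norm{L}\le1$, and there is a KKT point, that is, a pair with $-L^*y_\star\in\partial f(x_\star)$ and $Lx_\star\in\partial g^*(y_\star)$.
\end{assumption}

A \emph{splitting method} keeps finitely many vectors in $\cH$ and $\cG$. It updates them by a fixed finite sequence of rational linear combinations and evaluations of $L$, $L^*$, $\Prox_f$ and $\Prox_{g^*}$. Its primal and dual estimates are fixed rational linear combinations of these vectors.

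\begin{theorem}[\textnormal{Splitting methods}]\label{thm:split}
It is undecidable whether the estimates of a given splitting method converge weakly to a KKT point for every problem satisfying \cref{ass:prob} and every initial state. The same is true if only finite-dimensional problems are considered.
\end{theorem}

The third result describes what lies between the two cases of \cref{thm:main}.

\begin{theorem}[\textnormal{Boundary}]\label{thm:boundary}
Suppose that the machine never halts on $n$. Then $\cM_n$ satisfies $\zeta_k\to\zeta_\star$ on every finite-dimensional problem and from every initial state. On some $\varphi\in\cF(\ell^2)$, however, it has an orbit on which $\norm{x^1_{k+1}-x^1_k}$ is a positive constant. In particular, $\cM_n$ is neither cycling nor contracting, and it has no rate of convergence that is uniform in the dimension.
\end{theorem}

Such inputs exist by \eqref{eq:insep}. We also obtain the following limits on automated analysis.

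\begin{corollary}\label{cor}
\begin{enumerate}[label=\roman*)]
\item No computable function of $(A,B,C)$ bounds the history needed by a quadratic Lyapunov function that proves linear convergence of a contracting method. None bounds the shortest period of a cycling method.
\item If ZFC is consistent, there is a momentum method that converges on every finite-dimensional problem although ZFC does not prove this.
\end{enumerate}
\end{corollary}

Our methods evaluate a gradient or proximal operator many times per iteration. We make no claim about methods restricted to one evaluation of each, such as \eqref{eq:CP} itself.

\Cref{sec:lemmas} encodes the machine in a system of conditions on inner products. \Cref{sec:lyap} turns this system into a method and analyzes its energy, and \cref{sec:counter} turns solutions of the system into nonconvergent orbits. \Cref{thm:main,thm:split} are proved in \cref{sec:proofs}, and the remaining two statements in \cref{sec:boundary}.

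\section{Two lemmas}\label{sec:lemmas}

Let $D$ be an orthogonal operator on $\cK$. We think of $a\in\cK$ as the stationary sequence $a_k=D^{-k}a$, so that $D$ is the delay. Put
\[
  \Delta=1-D\qquad\text{and}\qquad\dip{a}{b}=\ip{\Delta a}{\Delta b}.
\]
Our unknowns are $z=(w,v_1,\dots,v_d)\in\cK^{d+1}$. The correlation of $a\in\cK$ with the first unknown at lag $\ell\in\Z$ is
\[
  a[\ell]=\ip{a}{D^\ell w}.
\]
A \emph{filter} is a row $b=(b_0,\dots,b_d)$ of rational functions with rational coefficients and no poles on the unit circle. It produces the vector $bz=\sum_jb_j(D)z_j$, and we often specify it by this expression.

\begin{definition}\label{def:system}
A \emph{system} is a finite list of \emph{equations} $\dip{az}{bz}=0$, with filters $a$ and $b$, and of \emph{sign conditions}
\begin{align}\label{eq:sign}
  (bz)[\ell]\ge(bz)[0]=(bz)[-1]\qquad\text{for all }\ell\in\Z,
\end{align}
with filters $b$ such that $b(1)$ is a positive multiple of $(1,0,\dots,0)$. A solution $(\cK,D,z)$ is \emph{trivial} if $\Delta z=0$. It is \emph{normalized} if $\norm{\Delta w}^2=2$ and all $\norm{z_j}\le2$. It is \emph{periodic} if $\cK$ is finite-dimensional and $D^P=\Id$ for some $P\ge1$.
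\end{definition}

We first write the machine as a recursion in which an integer matrix $Q_0$ is applied to a vector and positive parts are then taken. The coordinates are the counters, a coordinate $q_i$ for each instruction, a copy $q_i'$ for each nonfinal instruction, a coordinate $o_i$ for each test, and a flag. Three of the rules are
\[
  q_i'\leftarrow q_i,\qquad o_i\leftarrow q_i-(\text{counter tested by }i),\qquad
  \flag\leftarrow 2q_{\rej}-\sum_iq_i-\sum_iq_i'.
\]
The branch being taken is indicated by $q_i'$ for an increment, and by $o_i$ or $q_i'-o_i$ for a test. The new $q_i$ is the sum of the indicators of the branches leading to $i$, plus the old $q_{\acc}$ if $i$ is the accepting instruction. Each counter gains the indicators of the branches that increment it and loses those of the branches that decrement it. We start with $q_i=1$ at the first instruction, $n$ in the first counter, and zeros elsewhere. Two steps of the recursion then execute one instruction.

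Let $d$ be the number of coordinates. Choose a rational $\lambda\in(0,1/4]$ such that the absolute values of the entries of $Q=\lambda Q_0$ sum to at most $1/4$. Let $\pi_j\in\R^d$ be the $j$th vector of the recursion multiplied by $\lambda^j/(n+1)$. Then $\norm{\pi_0}_1=1$ and $\pi_j=(Q\pi_{j-1})_+$. Put $\pi_0'=0$ and $\pi_j'=\pi_j-Q\pi_{j-1}$ for $j\ge1$. We have
\begin{align}\label{eq:pi}
  \pi_j\ge0,\quad\pi_j'\ge0,\quad\pi_j\cdot\pi_j'=0,\quad
  \max\{\norm{\pi_{j+1}}_1,\norm{\pi_{j+1}'}_1\}\le\tfrac14\norm{\pi_j}_1
\end{align}
for all $j\ge0$. The outcome of the run is visible as follows.
\begin{enumerate}[label=(\alph*)]
\item\label{it:a} If the machine does not reject, then $\pi_{j,\flag}=0$ and $\pi'_{j,\flag}=\lambda^j/(n+1)$ for all $j\ge1$.
\item\label{it:b} If it accepts, there is $T$ such that $\pi_{j,\acc}$ is $0$ for $j<T$ and $\lambda^j/(n+1)$ for $j\ge T$. Otherwise $\pi_{j,\acc}=0$ for all $j$.
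\item\label{it:c} If it rejects, there is $T\ge1$ such that $\pi_j=0$ for $j>T$, and $\pi_{j,\flag}>0$ exactly for $j=T$.
\end{enumerate}

We now define the system $\cS_n$. With $v=(v_1,\dots,v_d)$, put
\[
  v'=v-D^2Qv-\pi_0Dw,\qquad e=2Dw-(1-D^2)\sum_iv_i,\qquad\rho(\ell)=w[\ell].
\]
We impose the sign condition \eqref{eq:sign} on each of
\begin{align}\label{eq:P}
  Dw,\qquad e,\qquad De+\Delta\psi,\qquad e-\Delta\psi\qquad(\psi\in\{v_1,\dots,v_d,v_1',\dots,v_d'\}),
\end{align}
together with the equations
\begin{align}
  \dip{v_i}{v_i'}&=0\quad(i=1,\dots,d),\qquad\dip{v_{\acc}}{v_{\acc}}=0,\label{eq:E1}\\
  \sum_{j\ge1}2^{-j}\bigl(e[2j]-e[0]\bigr)&=0,\label{eq:E2}\\
  \sum_{j\ge1}2^{-j}\bigl(\rho(2j)-\rho(1)\bigr)&=\frac{1}{32(n+1)}\sum_{j\ge1}\lambda^j\dip{v_{\flag}}{D^{2j+1}w}.\label{eq:E3}
\end{align}
The last two can be written in the form required by \cref{def:system}. Indeed, for any $a\in\cK$,
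\begin{align}\label{eq:second}
  \dip{a}{D^\ell w}=(\Delta a)[\ell]-(\Delta a)[\ell+1]=2a[\ell]-a[\ell-1]-a[\ell+1].
\end{align}
If $a[-1]=a[0]$, summing twice gives $a[\ell]-a[0]=-\dip{a}{\omega_\ell(D)w}$ for $\ell\ge1$, where
\[
  \omega_\ell(t)=\sum_{i=0}^{\ell-1}(\ell-i)t^i=\frac{t^{\ell+1}-(\ell+1)t+\ell}{(1-t)^2}.
\]
Apply this to $a=e$ and $a=Dw$, noting that $\rho(2j)-\rho(1)=(Dw)[2j+1]-(Dw)[0]$. Each series in \eqref{eq:E2} and \eqref{eq:E3} then takes the form $\dip{a}{\omega(D)w}=\dip{\omega(D^{-1})a}{w}$, where $\omega$ is rational and has no poles in $|t|<\sqrt2$. Thus, given the sign conditions, each of \eqref{eq:E2} and \eqref{eq:E3} is a single equation $\dip{az}{w}=0$ with a computable filter $a$.

\begin{lemma}\label{lem:exist}
If the machine rejects $n$, then $\cS_n$ has a normalized periodic solution. If it never halts on $n$, then $\cS_n$ has a normalized solution in $\ell^2(\Z)$.
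\end{lemma}
\begin{proof}
If the machine never halts, let $D$ be the shift on $\ell^2(\Z)$. If it rejects, let $D$ be the cyclic shift on $\R^P$, where $P\ge2T+6$ is even and $T$ is as in \ref{it:c}. Let $w$ be a standard basis vector and $v=\sum_{j\ge0}\pi_jD^{2j+1}w$. These vectors are normalized, and
\[
  v'=\sum_{j\ge0}\pi_j'D^{2j+1}w,\qquad e=\sum_{j\ge0}e_jD^{2j+1}w,
\]
where $e_0=1$ and $e_j=\norm{\pi_{j-1}}_1-\norm{\pi_j}_1$ for $j\ge1$. By \eqref{eq:pi}, $e_j$ is at least as large as every coordinate of $\pi_j$ and $\pi_j'$. Hence each vector in \eqref{eq:P} is a nonnegative combination of the $D^\ell w$ with $\ell\ge1$, and with $\ell\le2T+4$ in the rejecting case. Its correlations are nonnegative and vanish at the lags $0$ and $-1$, so the sign conditions hold. Since $v$, $v'$ and $e$ contain only odd powers of $D$, \eqref{eq:E2} holds, and \eqref{eq:E1} follows from \eqref{eq:pi} and \ref{it:b}.

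If the machine never halts, both sides of \eqref{eq:E3} vanish. If it rejects, the left side minus the right side is
\[
  \frac{1}{2^{P/2}-1}-\frac{\lambda^T\pi_{T,\flag}}{16(n+1)(1-\lambda^{P/2})}.
\]
The subtracted term is at most $16^{-T}/8$, so the difference is positive for $P=2T+6$. It is negative for large $P$. Let $z$ and $\tilde z$ be the unknowns for two such periods, and consider $(\sqrt t\,z,\sqrt{1-t}\,\tilde z)$ in the direct sum of the two spaces. All inner products are convex combinations of the original ones. Hence some $t\in(0,1)$ gives \eqref{eq:E3}, and the other conditions are preserved.
\end{proof}

\begin{lemma}\label{lem:rigid}
Suppose that the machine does not reject $n$. Then every solution of $\cS_n$ satisfies $\rho(2j)=\rho(1)$ for all $j\ge1$, and it is trivial if $\Delta w=0$. If the machine accepts $n$, every solution is trivial.
\end{lemma}
\begin{proof}
The sign condition on $e$ and \eqref{eq:E2} give $e[2j]=e[0]=e[-1]$ for all $j\ge0$. The sign conditions on $De+\Delta\psi$ at lag $2j+1$ and on $e-\Delta\psi$ at lag $2j+2$ therefore reduce to
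\[
  (\Delta\psi)[2j+1]\ge(\Delta\psi)[0]\ge(\Delta\psi)[2j+2].
\]
By \eqref{eq:second},
\begin{align}\label{eq:nonneg}
  \dip{v_i}{D^{2j+1}w}\ge0\quad\text{and}\quad\dip{v_i'}{D^{2j+1}w}\ge0\qquad\text{for all }i\text{ and all }j\ge0.
\end{align}
The sign condition on $Dw$ gives $\rho(\ell)\ge\rho(1)$ for all $\ell$. Thus the left side of \eqref{eq:E3}, which we call $\delta$, is a sum of nonnegative terms.

We compare $v$ and $v'$ with the record of the run,
\[
  \bar v=\sum_{j\ge0}\pi_jD^{2j+1}w,\qquad\bar v'=\sum_{j\ge0}\pi_j'D^{2j+1}w.
\]
We have $v'-\bar v'=(1-D^2Q)(v-\bar v)$ and $\norm{Q}\le1/4$. Summing over coordinates and using $\dip{v}{v'}=0$, we get
\begin{align}\label{eq:key}
  \tfrac34\norm{\Delta(v-\bar v)}^2\le\dip{v-\bar v}{v'-\bar v'}
  =\dip{\bar v}{\bar v'}-\dip{\bar v}{v'}-\dip{v}{\bar v'}.
\end{align}
By \eqref{eq:nonneg}, $\dip{\bar v}{v'}\ge0$. Likewise, all terms in the expansion of $\dip{v}{\bar v'}$ are nonnegative. Keeping only those of the flag, we obtain from \ref{it:a} and \eqref{eq:E3} that $\dip{v}{\bar v'}\ge32\delta$. Finally, \eqref{eq:second} gives $\dip{w}{D^{2j}w}\le2(\rho(2j)-\rho(1))$, and \eqref{eq:pi} gives $\pi_i\cdot\pi_i'=0$ and $0\le\pi_i\cdot\pi_j'\le4^{-i-j}$. Hence
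\[
  \dip{\bar v}{\bar v'}\le2\sum_{i\ne j}4^{-i-j}\bigl(\rho(2|i-j|)-\rho(1)\bigr)
  =\frac{64}{15}\sum_{j\ge1}4^{-j}\bigl(\rho(2j)-\rho(1)\bigr)\le3\delta.
\]
The right side of \eqref{eq:key} is thus at most $-29\delta$. So $\delta=0$ and $\Delta v=\Delta\bar v$, which proves the first two claims.

If the machine accepts, then \eqref{eq:E1} and \ref{it:b} give
\[
  0=\Delta v_{\acc}=\Delta\bar v_{\acc}=\frac{\lambda^T}{n+1}D^{2T+1}(1-\lambda D^2)^{-1}\Delta w.
\]
Therefore $\Delta w=0$.
\end{proof}

\section{Lyapunov analysis}\label{sec:lyap}

We now associate a momentum method with an arbitrary system. We begin with three preparations.

First, we rescale the filter $b$ of each sign condition so that $b(1)=(1/(2\kappa),0,\dots,0)$. There is then a filter $a$ with
\begin{align}\label{eq:bare}
  \Delta az-\kappa(1+D)bz=-w,
\end{align}
because $\kappa(1+t)b(t)-(1,0,\dots,0)$ vanishes at $t=1$. Every equation and every sign condition now has a pair $(a,b)$.

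Second, we add an unknown $c$ and the equation
\begin{align}\label{eq:tie}
  \dip{D^6(c-w)}{D^6(c+w)}=0,\qquad\text{that is,}\qquad\norm{\Delta c}=\norm{\Delta w}.
\end{align}

Third, let $q$ be a common denominator of all filters, with no zeros on the unit circle. We make the invertible substitution $z=Dq(D)\tilde z$ and write $Z=(\tilde z,c)$. As filters of $Z$, all pairs consist of polynomials without constant term. Let $N\ge3$ bound their degrees.

For a polynomial filter $\alpha$, define the pair
\[
  \mathcal T(\alpha)=\bigl((D^2-1)\alpha,\,(D^2+1)\alpha\bigr).
\]
Let $\beta$ and $\gamma$ be positive integers, to be chosen. We call $\mathcal T_0=\mathcal T(\gamma(1+D)^2c)$ the \emph{carrier}. The method has one particle for each pair $(a_i,b_i)$ in the following list.
\begin{enumerate}[label=(\Roman*)]
\item\label{it:I} For each equation, the four pairs $\mathcal T_0+(\pm a,\pm b)$.
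\item\label{it:II} For each sign condition, two copies of $(a,b)$, which we call \emph{bare}, and the two pairs $\mathcal T_0\pm(a,-b)$.
\item\label{it:III} For each component $Z_l$ of $Z$ and each $0\le j<N$, the two pairs $\mathcal T_0\pm\mathcal T(\beta D^jZ_l)$.
\end{enumerate}
We number the pairs so that the $m'$ pairs containing the carrier come first. The bare particles will enforce the sign conditions. The carrier makes unwanted convexity inequalities slack for the other particles, and group \ref{it:III} makes the energy positive definite.

The memory is a tuple $\eta=(Y_0,\dots,Y_N)$ of blocks of the same length as $Z$. Write
\[
  \eta^+=(Y_0,\dots,Y_{N-1}),\qquad\eta^-=(Y_1,\dots,Y_N).
\]
The filters $\frac12(b_i-a_i)$ and $\frac12D^{-1}(b_i+a_i)$ are polynomials of degree at most $N$. Let $R$ and $S$ be their coefficient matrices, so that
\begin{align}\label{eq:RS}
  (R\eta)^i=\tfrac12(b_i-a_i)Y,\qquad D(S\eta)^i=\tfrac12(b_i+a_i)Y
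  \qquad\text{if }\eta=(Y,DY,\dots,D^NY).
\end{align}

\begin{lemma}\label{lem:storage}
One can compute $\beta$ such that, for every $\gamma$, there is an explicit positive definite rational quadratic form $E$ with
\begin{align}\label{eq:storage}
  W(\eta):=E(\eta^-)+\norm{R\eta}^2=E(\eta^+)+\norm{S\eta}^2\qquad\text{for all }\eta.
\end{align}
In particular, $W$ is positive definite.
\end{lemma}
\begin{proof}
We expand $\norm{R\eta}^2-\norm{S\eta}^2$. Whatever is added to the carrier occurs with both signs, so the cross terms with the carrier cancel.

In groups \ref{it:I} and \ref{it:II}, changing the sign of $b$ exchanges $b-a$ and $b+a$ up to sign. These filters have no constant term and have degree at most $N$. Apart from the carrier, the two groups therefore contribute $E_0(\eta^-)-E_0(\eta^+)$, where $E_0$ is a quadratic form independent of $\beta$ and $\gamma$.

For a pair $\mathcal T(\alpha)$, the rows of $R$ and $S$ are the coefficients of $\alpha$ and $D\alpha$. Hence \eqref{eq:storage} holds with
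\[
  E(\eta^+)=2\beta^2\norm{\eta^+}^2+m'\gamma^2\norm{Y_0^c+2Y_1^c+Y_2^c}^2-E_0(\eta^+),
\]
where $Y_j^c$ is the component of $Y_j$ belonging to $c$. It suffices that $2\beta^2$ exceed the largest eigenvalue of $E_0$.
\end{proof}

Let $t_1,\dots,t_m$ be positive integers and $\varphi_i=\varphi(t_i\,\cdot)/t_i^2\in\cF(\cH)$. The numbers $\gamma$ and $t_i$ are chosen in \cref{sec:counter}, and the present section holds for any choice. The method is
\begin{equation}\label{eq:ours}
\begin{aligned}
  s_k&=S\eta_{k-1},\qquad p_k=x_{k-1}+\tfrac{2}{1-\kappa}s_k,\qquad x_k^i=p_k^i-\nabla\varphi_i(p_k^i),\\
  r_k&=x_k-x_{k-1}-s_k,\qquad
  \eta_k=\argmin_\eta\bigl(E(\eta^--\eta_{k-1}^+)+\norm{R\eta-r_k}^2\bigr).
\end{aligned}
\end{equation}
Since $W$ is positive definite, $\eta_k$ is a linear function of $\eta_{k-1}$ and $r_k$ with rational coefficients. In the variables $t_ix_k^i$ and $t_ip_k^i$, \eqref{eq:ours} is therefore a momentum method \eqref{eq:method} for the single function $\varphi$. We denote the method associated with $\cS_n$ by $\cM_n$.

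Let $u_k^i=u(p_k^i)$, computed for $\varphi_i$. By \eqref{eq:uxp} and \eqref{eq:ours},
\begin{align}\label{eq:waves}
  x_k-x_{k-1}=s_k+r_k,\qquad u_k+\kappa(x_k+x_{k-1})=s_k-r_k.
\end{align}
The iteration \eqref{eq:method} commutes with translations. In the rest of this section we therefore assume that $\varphi$ is minimized at $0$, and we let $F_i$ be given by \cref{lem:interp} for $\varphi_i$.

\begin{lemma}[Lyapunov inequality]\label{lem:lyap}
For $k\ge1$, let $\varepsilon_k\ge0$ be the minimum value in \eqref{eq:ours}, and let
\[
  V_k=W(\eta_k)+\kappa\norm{x_k}^2+\sum_iF_i(p_k^i).
\]
Then $V_k\le V_{k-1}-\varepsilon_k$ for $k\ge2$. Moreover, $\Lambda^{-1}\norm{\zeta_k}^2\le V_k\le\Lambda\norm{\zeta_{k-1}}^2$ for $k\ge1$, where $\Lambda$ depends only on the method.
\end{lemma}
\begin{proof}
The last step of \eqref{eq:ours} is an orthogonal projection. By the Pythagorean theorem and \eqref{eq:storage},
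\[
  W(\eta_k)+\varepsilon_k=E(\eta_{k-1}^+)+\norm{r_k}^2=W(\eta_{k-1})-\norm{s_k}^2+\norm{r_k}^2.
\]
By \eqref{eq:interp} and \eqref{eq:waves}, the remaining terms of $V_k-V_{k-1}$ sum to at most
\[
  \ip{u_k+\kappa(x_k+x_{k-1})}{x_k-x_{k-1}}=\norm{s_k}^2-\norm{r_k}^2.
\]
Adding gives the first claim. The bounds on $V_k$ follow from the positive definiteness of $W$, from $0\le F_i(p_k^i)\le\ip{u_k^i}{x_k^i}$, and from $\norm{\nabla\varphi_i(p)}\le\norm{p}$.
\end{proof}

The next lemma shows that the energy can persist only if the system can be solved.

\begin{lemma}\label{lem:average}
Suppose that for each $K$ there is a run of \eqref{eq:ours}, on a problem that may depend on $K$, with $1/2\le V_k\le1$ for $1\le k\le K$. Then the system has a nontrivial solution $z$. Moreover, along a subsequence of $K$,
\begin{align}\label{eq:limit}
  \frac1K\sum_{k=2}^{K-\ell}\ip{u_k^i}{x_k^i-x_{k+\ell}^i}\to(bz)[\ell]-(bz)[0]
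\end{align}
for every $\ell\ge1$ and every bare particle $i$, where $b$ is the rescaled filter of its sign condition.
\end{lemma}
\begin{proof}
The components of $x_k,u_k,r_k,s_k,\eta_k$ are uniformly bounded for $2\le k\le K$. Extend each of these sequences by zero, divide it by $\sqrt K$, and regard it as a vector in $\ell^2(\Z;\cH)$, with the delay operator $D$. Along a diagonal subsequence, all inner products between shifts of these finitely many vectors converge. The limits define a shift-invariant positive semidefinite form on the formal linear combinations of the shifts. Taking the quotient by its null space and completing, we obtain a Hilbert space $\cK$, an orthogonal operator $D$, and tuples $x,u,r,s,\eta$ of vectors in $\cK$.

Boundedly many values of $k$ do not affect the limit. Hence $s=DS\eta$, and \eqref{eq:waves} holds in $\cK$. Since $\sum_{k=2}^K\varepsilon_k\le1$, we also have $\eta^-=D\eta^+$ and $r=R\eta$. Thus $\eta=(Y,DY,\dots,D^NY)$ for some $Y$, and \eqref{eq:RS} gives
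\begin{align}\label{eq:behavior}
  \Delta x^i=b_iY,\qquad u^i+\kappa(1+D)x^i=a_iY.
\end{align}
Next, average \eqref{eq:interp} with $p=p_k^i$ and $p'=p_{k-\ell}^i$. The values of $F_i$ lie in $[0,1]$ and telescope, so
\begin{align}\label{eq:Gamma}
  \Gamma_i(\ell):=\ip{u^i}{(1-D^\ell)x^i}\ge0\qquad\text{for all }\ell\in\Z.
\end{align}
Averaging the bounds on $F_i$ in \eqref{eq:interp} gives
\begin{align}\label{eq:nontrivial}
  \ip{u}{x}\ge0,\qquad W(\eta)+\kappa\norm{x}^2+\ip{u}{x}\ge\tfrac12.
\end{align}

By \eqref{eq:behavior} for the two particles in \ref{it:III} with $j=0$, each $(1+D^2)Y_l$ lies in the range of $\Delta$, where $Y_l$ now denotes the component of $Y$ belonging to $Z_l$. Since $1+D^2=2-\Delta(1+D)$, we can write $Y=\Delta Z$. Then $x^i-b_iZ$ is fixed by $D$. Such vectors are annihilated by $1-D^\ell$ and are orthogonal to its range. Therefore
\begin{align}\label{eq:GammaZ}
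  \Gamma_i(\ell)=\ip{\Delta a_iZ-\kappa(1+D)b_iZ}{(1-D^\ell)b_iZ},\qquad\Gamma_i(1)=\dip{a_iZ}{b_iZ}.
\end{align}
By \eqref{eq:RS} and \eqref{eq:storage},
\[
  \sum_i\Gamma_i(1)=\norm{S\eta}^2-\norm{R\eta}^2=E(D\eta^+)-E(\eta^+)=0.
\]
With \eqref{eq:Gamma}, this forces $\Gamma_i(1)=0$ for every $i$.

For an equation of the system, multiply its four values $\Gamma_i(1)$ by the product of the two signs in \ref{it:I} and add. The result is $4\dip{aZ}{bZ}$, so the equation holds. For a bare particle, \eqref{eq:bare} and \eqref{eq:GammaZ} give
\begin{align}\label{eq:Gammabare}
  \Gamma_i(\ell)=(bz)[-\ell]-(bz)[0].
\end{align}
This proves the sign condition and \eqref{eq:limit}.

Finally, suppose that $\Delta z=0$. Then $\Delta c=0$ by \eqref{eq:tie}, so $Y=0$ and $\eta=0$. Now \eqref{eq:behavior} gives $u=-2\kappa x$. The first inequality in \eqref{eq:nontrivial} yields $x=0$, which contradicts the second.
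\end{proof}

\section{Counterexamples}\label{sec:counter}

We now prove a converse of \cref{lem:average}. It is essential that the constants depend only on the system, and not on its solution.

\begin{lemma}\label{lem:orbit}
One can compute $\gamma$ and $t_1,\dots,t_m$ from the system so that the following holds. If the system has a normalized periodic solution, the method is cycling. If it has a normalized solution in $\ell^2(\Z)$, then on some $\varphi\in\cF(\ell^2)$ the method has an orbit on which $\norm{x^1_{k+1}-x^1_k}$ is a positive constant.
\end{lemma}
\begin{proof}
In the periodic case, choose $P\ge10$ with $D^P=\Id$, and add to $\cK$ an orthogonal summand $\R^P$ with the cyclic shift. Lags are then read modulo $P$. In the other case, add a summand $\ell^2(\Z)$ with the shift. Let $c$ be a standard basis vector of the new summand. Then \eqref{eq:tie} holds. Define
\[
  x^i=b_iZ,\qquad u^i=\Delta a_iZ-\kappa(1+D)x^i,\qquad\Gamma_i(\ell)=\ip{u^i}{(1-D^\ell)x^i}.
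\]
Because the solution is normalized, $\norm{Z}$ has a bound that is computable from the system.

\emph{Inequalities for one particle.} A bare particle has $u^i=-w$. By \eqref{eq:Gammabare}, it satisfies $\Gamma_i(\ell)\ge0$ for all $\ell$ and $\dip{aZ}{bZ}=\Gamma_i(1)=0$.

The other particles also satisfy $\Gamma_i(1)=\dip{a_iZ}{b_iZ}=0$. For a pair of the form $\mathcal T(\alpha)$, this quantity is $\norm{D^2\Delta\alpha Z}^2-\norm{\Delta\alpha Z}^2=0$. This covers the carrier and, by linearity of $\mathcal T$, group \ref{it:III}. In groups \ref{it:I} and \ref{it:II}, the pair $(a,b)$ contributes zero because $Z$ solves the system. Its cross terms with the carrier vanish too. Indeed, after $\Delta$ is applied, the carrier lies in the span of $c,Dc,\dots,D^5c$, whereas $aZ$ and $bZ$ involve only the old summand and $D^6c,D^7c$.

For the other lags, consider the carrier alone with $\gamma=1$. In the basis $c,Dc,D^2c,\dots$, its vectors are
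\[
  x^0=(1,2,2,2,1),\qquad u^0=(-1,-1,2,2,-1,-1)-\kappa(1,3,4,4,3,1).
\]
The function $\ell\mapsto\ip{u^0}{D^\ell x^0}$ is invariant under $\ell\mapsto1-\ell$ and vanishes outside $\{-4,\dots,5\}$. At $\ell=1,\dots,5$ it equals
\[
  4-26\kappa,\qquad2-20\kappa,\qquad-2-12\kappa,\qquad-3-5\kappa,\qquad-1-\kappa.
\]
Since $\kappa\le1/7$, its value at $0$ and $1$ is at least $2/7$ and exceeds every other value by at least $2/7$. Hence, for $i\le m'$ and $\ell\ne0,1$, both $\ip{u^i}{x^i}$ and $\Gamma_i(\ell)$ are at least $\frac27\gamma^2-O(\gamma)$. The implied constant is computable and independent of $\ell$ and of the solution. We choose $\gamma$ so that this lower bound is at least $2$. Then
\begin{align}\label{eq:single}
  \Gamma_i(\ell)\ge0\quad\text{for all }i,\ell,\qquad\ip{u^i}{x^i}\ge2\quad\text{for }i\le m'.
\end{align}

\emph{One function for all particles.} Compute an integer $M\ge1$ that bounds every $\norm{u^i}\norm{x^j}$ for all normalized solutions. Put
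\begin{align*}
  t_i&=(2M)^i,&F^i&=G^i=\tfrac12t_i^2\ip{u^i}{x^i}&&\text{for }i\le m',\\
  t_i&=1,&F^i&=\ip{u^i}{x^i},\quad G^i=0&&\text{for bare }i.
\end{align*}
We apply \cref{lem:interp} to the triples $(t_iD^{-k}x^i,\,t_iD^{-k}u^i,\,F^i)$, indexed by $i$ and $k\in\Z$. Since $F^i+G^i=t_i^2\ip{u^i}{x^i}$, the required inequalities are
\begin{align}\label{eq:cross}
  G^i+F^j\ge t_it_j\ip{u^i}{D^\ell x^j}\qquad\text{for all }i,j,\ell.
\end{align}
If $i=j$, or if both particles are bare, then $u^i=u^j$ and \eqref{eq:cross} is $\Gamma_j(\ell)\ge0$. Otherwise $t=\max\{t_i,t_j\}$ belongs to a particle with the carrier, and the other scale is at most $t/(2M)$. By \eqref{eq:single}, the left side of \eqref{eq:cross} is at least $t^2-M\ge t^2/2$, and the right side is at most $t^2/2$. So \cref{lem:interp} provides a function $\varphi$.

\emph{The orbit.} Let $Y=\Delta Z$, $x_k=D^{-k}x$ and $\eta_k=D^{-k}(Y,DY,\dots,D^NY)$. We check that one step of \eqref{eq:ours} maps $(x_{k-1},\eta_{k-1})$ to $(x_k,\eta_k)$. By \eqref{eq:RS}, $2s_k^i=D^{-k}\Delta(a_i+b_i)Z$, so
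\[
  (1-\kappa)p_k^i=D^{-k}\bigl(u^i+(1+\kappa)x^i\bigr).
\]
Thus $t_ip_k^i$ is an interpolation point, and the gradient step returns $x_k^i$. Then $r_k=R\eta_k$ and $\eta_k^-=\eta_{k-1}^+$, so $\eta_k$ attains the minimum value $0$. The orbit is periodic if the solution is. Finally, $\norm{x_{k+1}^1-x_k^1}=\norm{\Delta x^1}$, which is positive because $\Gamma_1(2)\ge2$.
\end{proof}

\section{Theorem proofs}\label{sec:proofs}

\subsection{Proof of \texorpdfstring{\cref{thm:main}}{Theorem 1}}

\begin{proof}
Every step in the construction of $\cM_n$ is effective. The input $n$ affects only the values of some coefficients in $\cS_n$, so $q$ and $N$, and hence $m$ and $\nu$, can be chosen independently of $n$.

Suppose that the machine accepts $n$. We claim that there is $K$ such that $V_K\le V_1/2$ in every run. Otherwise, for each $K$ there is a run with $V_K>V_1/2$. The class $\cF(\cH)$ is invariant under $\varphi\mapsto\varphi(t\,\cdot)/t^2$, so we may rescale this run to $V_1=1$. By \cref{lem:lyap,lem:average}, $\cS_n$ then has a nontrivial solution, contrary to \cref{lem:rigid}.

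The claim applies from any starting time, so $V_k/V_1$ decays geometrically, uniformly over all problems. By the bounds in \cref{lem:lyap}, $\cM_n$ is contracting.

If the machine rejects $n$, then $\cM_n$ is cycling by \cref{lem:exist,lem:orbit}. The last assertion follows from \eqref{eq:insep}.
\end{proof}

\subsection{Proof of \texorpdfstring{\cref{thm:split}}{Theorem 2}}

\begin{proof}
For $h\in\cH$, the function
\[
  \varphi_h(p)=\tfrac\mu2\norm{p}^2+(1-\mu)\bigl(\hat f(h+p)-\ip{\nabla\hat f(h)}{p}\bigr)
\]
belongs to $\cF(\cH)$ and is minimized at $0$. Its gradient is
\[
  \nabla\varphi_h(p)=p-(1-\mu)\bigl(\Prox_f(h+p)-\Prox_f(h)\bigr).
\]
Consider the following splitting method. In iteration $k$, it performs one step of \eqref{eq:CP} with $\tau=\sigma=\theta=1$, and one step of $\cM_n$, in the form \eqref{eq:method}, on $\varphi_{h_k}$ with $h_k=\bar x_k-L^*\bar y_k$. Its estimates are $(\bar x_k+x_k^1,\,\bar y_k)$.

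Suppose that the machine accepts $n$. Since $\norm{L}^2<4/3$, \cite[Theorem~2 and its proof]{BUG} shows that $(\bar x_k,\bar y_k)$ converges weakly to a KKT point and that its successive differences tend to $0$ in norm. Hence $\norm{h_{k+1}-h_k}\to0$. One step of $\cM_n$ on $\varphi_h$ is jointly Lipschitz in the state and in $h$. Let $K$ be as in \eqref{eq:contract}. Comparing $K$ steps of the method with $K$ steps on the fixed function $\varphi_{h_k}$ gives
\[
  \norm{\zeta_{k+K}}\le\tfrac12\norm{\zeta_k}+o(1).
\]
Thus $\zeta_k\to0$, and the estimates converge weakly to a KKT point.

Suppose that the machine rejects $n$. Let $\varphi$ be a function on a finite-dimensional space on which $\cM_n$ cycles, translated so that its minimizer is $0$. Choose $f$ with $(1-\mu)\hat f=\varphi-\frac\mu2\norm{\cdot}^2$, and take $g=0$ and $L=\Id$. Then $(0,0)$ is a KKT point and $\varphi_0=\varphi$. If $(\bar x_0,\bar y_0)=(0,0)$ and $\zeta_0$ lies on the cycle, then $h_k=0$ for all $k$, and the primal estimate is periodic and not constant.

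Both assertions now follow from \eqref{eq:insep}.
\end{proof}

\section{Boundary}\label{sec:boundary}

It remains to treat the inputs on which the machine runs forever. The nontrivial solutions of $\cS_n$ then require an orbit that does not return close to its earlier points, and a bounded orbit in finite dimension must do so.

\begin{proof}[Proof of \cref{thm:boundary}]
The orbit in $\ell^2$ is given by \cref{lem:exist,lem:orbit}. For any $K$, restrict its function to the span of the minimizer and the components of $\zeta_0,\dots,\zeta_K$. This span contains all gradients used in the first $K$ steps, so these steps are unchanged. Hence no rate of convergence holds uniformly in the dimension.

Now suppose that a run in finite dimension does not converge to $\zeta_\star$. By \cref{lem:lyap}, $V_k$ decreases to a positive limit. After discarding initial steps and rescaling, we have $1/2\le V_k\le1$ for all $k$. \Cref{lem:average} gives a nontrivial solution of $\cS_n$, and $\Delta w\ne0$ by \cref{lem:rigid}.

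Fix a bare particle of the sign condition on $Dw$, and omit its index. By \eqref{eq:interp}, the continuous function
\[
  H(p,p')=F(p')-F(p)-\ip{u(p)}{x(p')-x(p)}
\]
is nonnegative. By \eqref{eq:limit}, the averages of $H(p_k,p_{k+\ell})$ tend along a subsequence to
\[
  \frac{\rho(\ell-1)-\rho(1)}{2\kappa}.
\]
This limit is $\norm{\Delta w}^2/(4\kappa)>0$ for $\ell=1$. By \cref{lem:rigid}, it is $0$ for $\ell=3,5,7,\dots$

Let $\varepsilon>0$. The points $p_k$ lie in a compact set, on which $H$ is at most some $H_{\max}$. Partition this set into $J$ cells such that $H(p,p')$ changes by at most $\varepsilon$ when $p'$ moves within a cell. Fix $l\ge1$, and call $k$ \emph{exceptional} if none of $p_{k+3},p_{k+5},\dots,p_{k+2l+1}$ lies in the cell of $p_{k+1}$. Two exceptional indices with the same parity and the same cell differ by more than $2l$. Hence the exceptional indices have upper density at most $J/l$. Every other index satisfies
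\[
  H(p_k,p_{k+1})\le\varepsilon+\sum_{j=1}^lH(p_k,p_{k+2j+1}).
\]
Averaging gives $\norm{\Delta w}^2/(4\kappa)\le\varepsilon+H_{\max}J/l$. Letting $l\to\infty$ and then $\varepsilon\to0$ yields a contradiction.
\end{proof}

\begin{proof}[Proof of \cref{cor}]
\textit{i)} Fix a history or a period. By \cref{lem:interp}, the existence of a quadratic Lyapunov function with that history proving linear convergence, or of a cycle with that period, is a first-order statement about finitely many real numbers: coefficients, inner products and function values. It is therefore decidable \cite{Tarski}. A computable bound on either size would give a decidable set that separates the accepted inputs from the rejected ones, contrary to \eqref{eq:insep}.

\textit{ii)} By \cref{thm:main,thm:boundary}, $\cM_n$ converges on every finite-dimensional problem exactly when $n$ is not rejected. The set of such $n$ is not recursively enumerable, since otherwise the set of rejected inputs would be decidable. The set of $n$ for which ZFC proves this convergence is recursively enumerable. If ZFC is consistent, this set contains no rejected input, because ZFC proves \cref{thm:main} and verifies every rejecting run. It therefore omits some $n$ for which $\cM_n$ converges on every finite-dimensional problem.
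\end{proof}

\end{document}
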